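# The optimal exponent in some approximation questions for algebraic tori

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $T$ be a torus over a nonarchimedean local field $K$. Write $T(O_K)$ for the maximal compact subgroup of $T(K)$, and $RT(K)$ for the group of points R-equivalent to $1$. The *local defect* of $T$ is the finite group
$$D(T)=T(K)/T(O_K)\,RT(K).$$
If instead $K$ is a global field and $S$ is a finite set of finite places, the *semi-local defect* is
$$D_S(T)=\Big(\prod_{v\in S}T(K_v)\Big)\Big/\,T(K)\prod_{v\in S}T(O_v).$$
Over a global function field there is also Bourqui's group $\mathcal K_T$, whose definition is recalled in §1.

Colliot-Thélène and Suresh [CTSu] showed that all three groups can be nonzero, using a torus of dimension 4 split by a biquadratic extension. The vanishing of $D_S(T)$ for a single place was a question of Bruhat and Tits. Oki [O] disproved it with CM tori over $\mathbf Q$, and Zidani [Z] gave a general construction of counterexamples, which also applies over function fields. These examples lead to a quantitative problem.

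**Question.** *What is the least positive integer that kills these defects for all tori of dimension $d$?*

Put
$$e(d)=\operatorname{lcm}\big(1,2,\dots,\lfloor (d+2)/3\rfloor\big).$$
We show that the answer is $e(d)$ in every residue characteristic $p\ge5$, with no restriction on the splitting field or its ramification.

**Theorem A.** *Let $T$ be a torus of dimension $d$ over a nonarchimedean local field of residue characteristic $p$. Suppose that $D(T)$ has an element of order $q=\ell^k$, with $\ell$ prime and $k\ge1$. Then*
$$d\ge 3q-2$$
*in each of the following cases:*

*(i) $\ell\ge5$;*

*(ii) $T$ is split by a finite Galois extension whose inertia group has cyclic Sylow $\ell$-subgroups (this is automatic if $\ell\ne p$);*

*(iii) $k=1$.*

*In all cases $d\ge 2q-1$.*

**Theorem B.** *Let $n\ge2$. There are tori $T$ of dimension $3n-2$ with the following properties.*

*(i) Over any local field having a totally ramified cyclic extension of degree $n$: $D(T)\simeq\mathbf Z/n$.*

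*(ii) Over $\mathbf F(t)$, where $\mathbf F$ is finite of characteristic $p$ and the prime-to-$p$ part of $n$ divides $|\mathbf F^\times|$: $\mathcal K_T\simeq\mathbf Z/n$, and some $D_S(T)$ maps onto $\mathbf Z/n$.*

*(iii) Over $\mathbf Q$: $D_S(T)$ maps onto $\mathbf Z/n$ for a set $S$ of two primes $\ge5$. If $n$ is odd, one can arrange that $S$ is a single prime and $D_S(T)\simeq \mathbf Z/n$.*

**Corollary C.** *Fix $d\ge1$ and a prime $p\ge5$. Then $e(d)$ is the least common multiple of the exponents in each of the following families, where $T$ runs over the tori of dimension $d$:*

*(i) the groups $D(T)$, over local fields of residue characteristic $p$;*

*(ii) the groups $D_S(T)$, over global fields of characteristic $p$;*

*(iii) the groups $\mathcal K_T$, over global fields of characteristic $p$;*

*(iv) the groups $D_S(T)$, over number fields, with no place of $S$ above $2$ or $3$.*

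*For $p=2$ or $3$, the least common multiple in each of (i)–(iii) is $e(d)$ or $p\,e(d)$.*

We have not decided whether this last factor $p$ is ever needed. The only case of the bound $3q-2$ left open is $q=p^k$ with $p\le3$, $k\ge2$ and noncyclic wild inertia.

The Kottwitz homomorphism, our starting point, was already used for these questions in [O] and [Z]. The tori of Theorem B are quotients of multinorm-one tori. For the Hasse principle and weak approximation on the latter, see [BLP], [L] and [M].

Background is collected in §1. In §2 we reduce Theorem A to a statement on lattices. In §3 we examine a minimal counterexample, and §4 treats the prime 2. An inequality for averaging operators is proved in §5 and applied in §6 to wild ramification. The examples are in §7.

## §1. R-equivalence, valuations and representations of $\ell$-groups: reminders

Let $T$ be a $K$-torus split by a finite Galois extension $L/K$ with group $G$, and let $T_*$ be its cocharacter lattice. For a subgroup $U\subset G$, put $E_U=|U|^{-1}\sum_{g\in U}g$.

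The surjection $\bigoplus_U\mathbf Z[G/U]\otimes T_*^U\to T_*$ defines a flasque resolution $1\to F\to P\to T\to1$. By [CTS, §5], the image of $P(K')$ is $RT(K')$ for every extension $K'/K$. This image is all of $T(K')$ if $T_{K'}$ is split by a cyclic extension. In particular, $RT(K)$ is generated by the elements
$$N_{L^U/K}(a(x)),\qquad a\in T_*^U,\quad x\in (L^U)^\times. \tag{1}$$

If $K$ is a global function field, the degree of idèles gives a map $\deg:T(\mathbf A_K)\to\operatorname{Hom}(T^{*G},\mathbf Z)$. The group $\mathcal K_T$ is the quotient of its image by the image of $P(\mathbf A_K)$. It does not depend on the resolution [CTSu, §3]. It arose in the computation of height zeta functions, although it cancels from the leading constant in the final version of [B].

Suppose $K$ is local, with inertia group $I\subset G$. Extend the normalized valuation of $K$ to $L$. This gives a map $\nu:T(K)\to T_*^G\otimes\mathbf Q$ with kernel $T(O_K)$. Taking a uniformizer for $x$ in (1) shows that
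$$[G:UI]\,E_G(T_*^U)\subset\nu(RT(K)). \tag{2}$$
Kottwitz [K, §7] defines a homomorphism $\kappa:T(K)\to((T_*)_I)^{G/I}$ such that
$$\nu(t)=E_Im=E_Gm\quad\text{whenever } m\in T_* \text{ represents }\kappa(t). \tag{3}$$

We also use the following theorem ([F]; see also [Bo]). Every nontrivial irreducible rational representation of a finite $\ell$-group is induced from a subgroup acting on $\mathbf Q(\mu_\ell)$ through a character of order $\ell$. So it has dimension $(\ell-1)\ell^j$ for some $j\ge 0$, and it is given by monomial matrices of size $\ell^j$ with nonzero entries in $\mu_\ell$.

## §2. From the three defects to a question on lattices

**Proposition 2.1.** *The group $D_S(T)$ is a quotient of $\prod_{v\in S}D(T_{K_v})$. The group $\mathcal K_T$ is a quotient of $\bigoplus_vD(T_{K_v})$.*

*Proof.* As observed in [CTSu, §2], weak approximation for $P$ shows that the open subgroup $T(K)\prod_ST(O_v)$ contains $\prod_SRT(K_v)$. The second assertion holds because $\deg$ vanishes on $\prod_vT(O_v)$. ∎

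Fix a prime $\ell$ and put $A=\mathbf Z_{(\ell)}$. A *$G$-lattice* will now be a free $A$-module $M$ of finite rank with an action of $G$. We write $V=M\otimes\mathbf Q$.

Let $q$ be a power of $\ell$. A *datum of level $q$* consists of a finite $\ell$-group $G$, a normal subgroup $I$ with cyclic quotient, a $G$-lattice $M$, an invariant linear form $\chi:V\to\mathbf Q$, and an element $m\in M$, subject to two conditions:

(D1) $\chi(m)=1$, and the class of $m$ in the coinvariants $M_I$ is fixed by $G$.

(D2) $[G:UI]\,\chi(M^U)\subset qA$ for every subgroup $U\subset G$.

Replacing $G$ and $I$ by their images in $\operatorname{Aut}(M)$ preserves both conditions.

**Proposition 2.2.** *If $D(T)$ has an element of order $q=\ell^k>1$, there is a datum of level $q$ with $\dim V=\dim T$, in which $I$ is a Sylow $\ell$-subgroup of the inertia group of $L/K$.*

*Proof.* Let $K'$ be the fixed field of a Sylow $\ell$-subgroup of $G$. The composite of restriction $D(T)\to D(T_{K'})$ with the norm is multiplication by $[K':K]$. So we may assume that $G$ is an $\ell$-group.

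Let $t\in T(K)$ have order $q$ in $D(T)=\nu(T(K))/\nu(RT(K))$. Put $M=T_*\otimes A$, and let $m$ represent $\kappa(t)$. A basis of $\nu(RT(K))$ is a basis of $V^G$. In this basis $q\nu(t)$ has integer coordinates, one of which, say $r$, is prime to $\ell$. Take for $\chi$ the composite of $E_G$ with $q/r$ times this coordinate function. Then (3) gives (D1), and (2) gives (D2). ∎

Theorem A therefore follows from the next statement, which is proved in §§3–6.

**Theorem 2.3.** *Every datum of level $q$ satisfies $\dim V\ge2q-1$. If $\ell\ge5$, or $I$ is cyclic, or $q\le\ell$, then $\dim V\ge3q-2$.*

## §3. Study of a minimal counterexample

Consider a datum of level $q=\ell^k>1$. Put $q'=q/\ell$, so that Euler's function takes the value $\varphi(q)=q-q'$. Let $J$ be the augmentation ideal of $A[G]$.

Condition (D2) for $U=1$ shows that $q$ divides $[G:I]$. Let $H$ be the unique subgroup of index $\ell$ containing $I$. The elements outside $H$ are those which generate $G/I$, so
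$$\chi(M^U)\subset qA\qquad\text{if }U\not\subset H. \tag{4}$$

**Lemma 3.1.** *Let $g\in G\setminus H$.*

*(i) The order of $g$ on $M$ is at least $q$. If it equals $q$, then $\chi(M)=A$.*

*(ii) One has $[I:I\cap\langle g\rangle]\ge q$.*

*Proof.* For (i), apply (4) to the image of the norm of $g$.

For (ii), put $f=[G:I]$ and $I_0=I\cap\langle g\rangle=\langle g^f\rangle$. The transfer $M_I\to M_{I_0}$ commutes with $g$. Hence $m_1=\sum_{\gamma\in I_0\backslash I}\gamma m$ satisfies $(g-1)m_1=(g^f-1)m_2$ for some $m_2\in M$. The element $m_1-(1+g+\dots+g^{f-1})m_2$ is fixed by $g$, so $[I:I_0]-f\chi(m_2)\in qA$. Finally, $f\chi(m_2)\in qA$ by (D2). ∎

Let $r>1$ be a power of $\ell$, and let $W$ be a rational representation of $G$ of dimension $\varphi(r)$. Call an element *full on $W$* if it acts with order $r$. Its characteristic polynomial is then the cyclotomic polynomial $\Phi_r$. In particular, $W$ is irreducible if it has a full element.

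**Lemma 3.2.** *Suppose $W$ has a full element, and let $Q$ be a $G$-lattice spanning $W$.*

*(i) Each $J^iQ/J^{i+1}Q$ has order $\ell$, and $J^iQ=(g-1)^iQ$ for every full $g$. After bases are chosen, the map*
$$\gamma-1:J^iQ/J^{i+1}Q\to J^{i+1}Q/J^{i+2}Q$$
*is multiplication by $\alpha_i(\gamma)$, where $\alpha_i:G\to\mathbf F_\ell$ is a homomorphism that is nonzero on every full element.*

*(ii) Suppose $\chi(M)=A$, and let $\bar\chi:M\to\mathbf F_\ell$ be its reduction. There is an element $g_0\notin H$, depending only on the datum, such that $\alpha_0(g_0)=0$ whenever $Q$ is a quotient of $M$ through which $\bar\chi$ factors.*

*Proof.* (i) Let $g$ be full. For every $G$-lattice $Q'$ spanning $W$, the submodule $(g-1)Q'$ has index $\Phi_r(1)=\ell$. Since $(g-1)Q'\subset JQ'\subsetneq Q'$, it equals $JQ'$. The assertions follow, using $\gamma\gamma'-1\equiv(\gamma-1)+(\gamma'-1)\bmod J^2$.

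(ii) Choose $g\notin H$ and write $(g-1)m=\sum_j(\sigma_j-1)m_j$ with $\sigma_j\in I$. Choose integers $n_j\equiv\chi(m_j)\bmod\ell$, and put $g_0=g\prod_j\sigma_j^{-n_j}$. If $\bar\chi$ factors through $Q$, it identifies $Q/JQ$ with $\mathbf F_\ell$. Read in $JQ/J^2Q$, the relation above becomes $\alpha_0(g)=\sum_j n_j\alpha_0(\sigma_j)$. ∎

**Lemma 3.3.** *Suppose that $G$ acts faithfully, and that the elements $g^{q'}$, $g\in G$, generate a central subgroup $\Omega$ of exponent $\ell$. Suppose also that*
$$V=V^\Omega\oplus V_1\oplus\dots\oplus V_s,\qquad s\le2,$$
*with each $V_i$ irreducible of dimension $\varphi(q)$. Then $s=2$, and the elements full on $V_i$ are exactly those outside $H$. In particular, the exponent of $H$ divides $q'$.*

*Proof.* By Lemma 3.1, $\chi(M)=A$, and each $g\notin H$ is full on at least one $V_i$. If $x\in M$ is fixed by $g^{q'}$, then $(1+g+\dots+g^{q'-1})x\in M^g$. So (4) gives
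$$\bar\chi\big(M^{g^{q'}}\big)=0\qquad(g\notin H). \tag{5}$$
Let $Q_i$ be the projection of $M$ to $V_i$. If some $g\notin H$ is full on $V_i$ alone, (5) says that $\bar\chi$ factors through $Q_i$. On the other hand, if $\bar\chi$ factors through $Q_i$, then the element $g_0$ of Lemma 3.2 is not full on $V_i$.

Thus $g_0$ cannot be full on just one summand. So $s=2$, the element $g_0$ is full on both summands, and $\bar\chi$ factors through neither $Q_i$. Consequently every $g\notin H$ is full on both summands. The homomorphism $\alpha_0$ of $Q_i$ therefore has kernel $H$, and no element of $H$ is full. ∎

If $u\in A[G]$ is central and has augmentation $\ell$, then $(G,I,uM,\chi/\ell,um)$ is a datum of level $q'$. For $c\in\{2,3\}$, call a datum of level $q>1$ *$c$-critical* if $G$ acts faithfully, $\dim V\le c(q-1)$, and
$$\dim\ker(u|V)<c\,\varphi(q)\quad\text{for every such }u. \tag{6}$$
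Taking $u=1+z+\dots+z^{\ell-1}$, this implies
$$\dim(z-1)V<c\,\varphi(q)\quad\text{for every central }z\in G\text{ of order }\ell. \tag{7}$$

The two bounds of Theorem 2.3 read $\dim V\ge c(q-1)+1$. They are clear for $q=1$, and their hypotheses pass from $M$ to $uM$. Hence a faithful counterexample of least level is $c$-critical.

**Proposition 3.4.** *If $c\le\ell$, a $c$-critical datum satisfies the hypotheses of Lemma 3.3 with $s\le c-1$.*

*Proof.* An irreducible constituent of dimension greater than $\varphi(q)$ has dimension at least $\ell\varphi(q)$. By (7), all central elements of order $\ell$ act trivially on it. Every nontrivial normal subgroup of $G$ contains such an element. So $G$ acts faithfully on the sum of the other constituents.

On each of those which is nontrivial, $g\in G$ acts by a monomial matrix of size at most $q'$ (§1). If the underlying permutation is a $q'$-cycle, then $g^{q'}$ is a scalar in $\mu_\ell$. Otherwise $g^{q'}$ is the identity. Thus $\Omega$ is central of exponent $\ell$, and the constituents $V_i$ on which it acts nontrivially have dimension $\varphi(q)$.

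An $\ell$-group is not the union of $c\le\ell$ proper subgroups. If $s\ge c$, some $z\in\Omega$ therefore acts nontrivially on $c$ of the $V_i$. This contradicts (7). ∎

By Lemma 3.3, there is no 2-critical datum. This proves $\dim V\ge2q-1$.

Now let $\ell$ be odd. In a 3-critical datum, the exponent of $I\subset H$ divides $q'$, whereas $|I|\ge q$ by Lemma 3.1. So $I$ is not cyclic and $q\ne\ell$. This proves Theorem 2.3 for odd $\ell$ when $I$ is cyclic or $q=\ell$.

## §4. The prime 2

**Proposition 4.1.** *For $\ell=2$, there is no 3-critical datum with $q=2$ or with $I$ cyclic.*

*Proof.* First let $q=2$. Then $\dim V\le3$ and $V^G\ne0$. If $G$ has exponent 2, Lemma 3.3 gives $H=1$, contradicting $|I|\ge2$.

Otherwise choose $\rho\in G$ of order 4. The faithful lattice $Q=M/M^G$ has rank 2, and $\rho^2=-1$ on $Q$. Since $(1+\rho^2)M\subset M^G$, we have $\chi(M)=A$, and $\bar\chi$ factors through $Q$. By Lemma 3.2, the element $g_0$ is not of order 4, and it acts trivially on $Q/J^2Q=Q/2Q$. It differs from $1$ and $\rho^2$, which lie in $H$. So it is a reflection, $(1+g_0)/2$ preserves $Q$, and $Q=Q^{g_0}\oplus\rho Q^{g_0}$. Hence $\bar\chi(Q^{g_0})\neq0$. The inverse image of $Q^{g_0}$ is $M^{g_0}$, so this contradicts (4).

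Now let $q\ge4$ and $I=\langle\sigma\rangle$. Let $z_1$ be the involution of $I$, which is central, and let $V^\pm$ be its eigenspaces. The dimension of $V^-$ is a positive multiple of $|I|/2$. By (7) and Lemma 3.1, $|I|$ is $q$ or $2q$.

*The case $|I|=2q$.* Here $\dim V^-=q$ and $\sigma$ is full on $V^-$. Since $\alpha_0$ takes values in $\mathbf F_2$, the elements $\sigma,g,g\sigma$ cannot all be full. So there is $g\notin H$ with $g^q=1$ on $V^-$.

The group $(\mathbf Z/2q)^\times$ has exponent $q/2$, so $g^{q/2}$ is central. It acts on $V^-$ as $\pm1$. It does not lie in $I$, so it acts nontrivially on $V^+$. Let $z_2$ be a power of $g^{q/2}$ acting on $V^+$ as an involution. Its $(-1)$-eigenspace in $V^+$ has dimension at least $q/2$. One of $z_2$ and $z_1z_2$ is also $-1$ on $V^-$, which contradicts (7).

*The case $|I|=q$.* Choose $g\notin H$. By Lemma 3.1, $G=I\rtimes\langle g\rangle$, with $g$ of order $f\ge q$. The involution $z_2=g^{f/2}$ is central. Let $W_1,W_2,W_3$ be the eigenspaces for the three nontrivial characters of $\langle z_1,z_2\rangle$.

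Their dimensions are multiples of $q/2$, and at least two are nonzero by faithfulness. By (7), the sum of any two of the dimensions is less than $3q/2$. So each is $0$ or $q/2$. Since $f/2$ divides the dimension of any $W_i$ on which $z_2=-1$, we get $f=q$.

Write $g\sigma g^{-1}=\sigma^r$. Then
$$(\sigma^ig^j)^{q/2}=\sigma^{iS_j}z_2^j,\qquad S_j=\sum_{0\le t<q/2}r^{jt}.$$
The sum $S_j$ is divisible by $q/2$, and by $q$ if $r^j\equiv-1\bmod4$. Thus $\Omega=\langle z_1,z_2\rangle$. As $\sigma\in H$ has order $q$, Lemma 3.3 shows that all three $W_i$ are nonzero.

On the eigenspace where $z_1=z_2=-1$, both $\sigma$ and $g$ are full, so $\sigma g$ is not. Hence $(\sigma g)^{q/2}\ne z_2$, which forces $r\equiv1\bmod4$. It follows that $\langle\sigma^{q/4},g^{q/4}\rangle\simeq(\mathbf Z/4)^2$ is central.

This group acts on the irreducible spaces $W_j$ through characters $\psi_j$ of order 4, with values in copies of $\mathbf Q(i)$ and with distinct squares. After replacing characters by their conjugates, we may assume $\psi_3=\psi_1\psi_2$. Let $a,b$ be the basis dual to $\psi_1,\psi_2$. The central element
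$$u=a^2+b^2+a(a-1)(b-1)$$
has augmentation 2 and vanishes at $(a,b)=(i,1),(1,i),(i,i)$. So it kills $W_1\oplus W_2\oplus W_3$, which contradicts (6). ∎

## §5. An inequality for averaging operators

In this section $M$ is any lattice under a finite $\ell$-group $G$, and $\lg$ denotes length over $A$. For a subgroup $U$ and integers $a,b$, put
$$C_a(U)=(\ell^aE_UM+M^U)/M^U,\qquad \Psi_b(U)=\frac{(\ell-1)^2}{\ell}\sum_{a\le b}\ell^a\lg C_a(U).$$
The series converges, because $\lg C_a(U)=\lg C_0(U)+|a|\dim V^U$ for $a\le0$. From $\sum_{n\ge1}n\ell^{-n}=\ell/(\ell-1)^2$ we get
$$\Psi_b(1)=\dim V\qquad(b\ge-1). \tag{8}$$

Let $U'\subset U$ have index $\ell$, and let $\gamma$ generate $U/U'$. In $A[U/U']$, put $\epsilon=\gamma-1$ and $N=1+\gamma+\dots+\gamma^{\ell-1}$. The ideal $(\epsilon)$ is identified with the maximal ideal of $A[\mu_\ell]$. This gives the equalities of ideals
$$(\ell-N)=(\epsilon^{\ell-1}),\qquad(\ell\epsilon)=(\epsilon^\ell). \tag{9}$$

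**Proposition 5.1.** *One has $\Psi_b(U')-\Psi_b(U)\ge(\ell-1)\,\ell^b\,\lg\big(\epsilon C_b(U')\big)$.*

*Proof.* Let $C$ be a finite $A[U/U']$-module, and put $l_i=\lg(\epsilon^iC)$. Consider
$$C'=NC+\ell C=\epsilon^{\ell-1}C+\ell C.$$
Multiplication by $\epsilon$ maps $C'/NC$ onto $\epsilon^\ell C$, so $\lg C'\ge\lg NC+l_\ell$. Also $C'/\ell C$ is a quotient of $\epsilon^{\ell-1}C/\epsilon^\ell C$. The differences $l_i-l_{i+1}$ are nonincreasing, so
$$\lg C'-\lg\ell C\le l_{\ell-1}-l_\ell\le\frac{l_1-l_\ell}{\ell-1}.$$
Combining the two estimates gives
$$(\ell-1)(\lg\ell C-\lg NC)\ge\ell\,\lg(\ell\epsilon C)-\lg(\epsilon C).$$

Take $C=C_{a-1}(U')$. Then $\ell C=C_a(U')$. Moreover $NC\simeq C_a(U)$, because $NE_{U'}=\ell E_U$ and $M^{U'}\cap V^U=M^U$. With $\eta_a=\lg(\epsilon C_a(U'))$, we obtain
$$(\ell-1)\big(\lg C_a(U')-\lg C_a(U)\big)\ge\ell\eta_a-\eta_{a-1}.$$
Multiply by $\ell^a$ and sum over $a\le b$. The right side telescopes to $\ell^{b+1}\eta_b$. ∎

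**Corollary 5.2.** *If $E_UM/M^U$ has an element of order $\ell^j>1$, then $\dim V\ge\ell^j$.*

*Proof.* We have $\lg C_a(U)\ge j-a$ for $a<j$. Hence $\ell^j\le\Psi_{j-1}(U)\le\Psi_{j-1}(1)=\dim V$. ∎

For elementary abelian 2-groups, this corollary is close to the granularity theorem for functions with sparse Fourier spectrum [GOSSW].

**Lemma 5.3.** *Let $g$ have order $q=\ell^k$ with $k\ge2$. Let $n_j$ be the multiplicity of $\Phi_{\ell^j}$ in its characteristic polynomial. Put $\Delta=\varphi(q)-\varphi(q')=(\ell-1)^2\ell^{k-2}$. Then*
$$\Psi_{k-2}(\langle g\rangle)\le\dim V-n_k\Delta.$$

*Proof.* For $a\ge0$, the surjection $\ell^aE_{\langle g\rangle}:M\to C_a(\langle g\rangle)$ kills $(g-1)M$ and $M^{g^{\ell^a}}$. Computing the determinant of $g-1$ on $M/M^{g^{\ell^a}}$ gives $\lg C_a\le\sum_{j>a}n_j$. For $a<0$ we have $\lg C_a=\lg C_0+|a|n_0$. Summing over $a\le k-2$ gives
$$\Psi_{k-2}(\langle g\rangle)\le n_0+\sum_{j=1}^kn_j\,\varphi\big(\ell^{\min(j,k-1)}\big)=\dim V-n_k\Delta.\qquad∎$$

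## §6. The bound holds for arbitrary inertia when $\ell\ge5$

**Proposition 6.1.** *For $\ell\ge5$, there is no 3-critical datum.*

*Proof.* Suppose there is one. By §3 we have $k\ge2$, the group $G$ has exponent $q$, and $V=V^\Omega\oplus V_1\oplus V_2$ as in Lemma 3.3. Since $\dim V<\ell q$, Corollary 5.2 shows that $qE_U$ preserves $M$ for every $U$. Let $\Pi_U$ be the induced map $M\to M/\ell M$. We shall find a chain of subgroups along which $\Pi_U$ changes twice, and then apply §5.

*(a) The element $\Pi_{\langle g\rangle}m$ is the same for all $g\notin H$.*

Let $\pi$ be the projection onto $V_1\oplus V_2$, and put $Q=\pi M$. For $g\notin H$ and $z=g^{q'}$, we have $1+z+\dots+z^{\ell-1}=\ell(1-\pi)$ on $V$. So $\iota(x)=-\ell x$ defines a $G$-map $Q\to M/\ell M$, independent of $g$, and
$$\Pi_{\langle g\rangle}=(g-1)^{q'-1}\iota\pi,\qquad(g-1)^{q'}\iota=0. \tag{10}$$

Let $Q_1$ be the projection of $M$ to $V_1$. Its homomorphism $\alpha_0$ has kernel $H\supset I$. By (D1), the image of $(g-1)m$ lies in $J^2Q_1$, so the image of $m$ lies in $JQ_1$.

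By (5), $\bar\chi$ factors through $Q/JQ$. Since $\bar\chi(m)=1$, it is linearly independent of the map $Q/JQ\to Q_1/JQ_1$. But $(g-1)Q$ has index $\ell^2$ in $Q$. Hence $JQ=(g-1)Q$ for all $g\notin H$.

Put $Q'=Q\cap V_2$, the kernel of $Q\to Q_1$. We can write $\pi m\equiv x\bmod JQ$ with $x\in Q'$. By (10),
$$\Pi_{\langle g\rangle}m=\iota\big((g-1)^{q'-1}x\big).$$
Also $\iota$ kills $J^{q'}Q'=(g-1)^{q'}Q'$. So this element depends on $g$ only through $\prod_{i=0}^{q'-2}\alpha_i(g)$, where the $\alpha_i$ are now those of $Q'$. Each $\alpha_i$ has kernel $H$, and $\ell-1$ divides $q'-1$. The product is therefore constant outside $H$. This proves (a).

*(b) There is a chain from $G$ to a cyclic subgroup not contained in $H$ along which $\Pi_U$ changes at least twice.*

Fix $g\notin H$. Since $M^g$ is a direct summand of $M$, (4) allows us to extend the form $\chi/q$ on $M^g$ to a linear form $y:M\to A$. Put
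$$h(U)=y(qE_Um)\bmod\ell.$$
This depends only on $\Pi_Um$, and it equals 1 if $E_Um$ is fixed by $g$. By (D1), $E_Hm=E_Gm$. Together with (a), this gives
$$h(G)=h(H)=1,\qquad h(\langle g'\rangle)=1\ \text{ for all } g'\notin H.$$

We claim that $h(U)\ne1$ for some $U\not\subset H$. Suppose not. Since $h(H)\neq0$, we may choose $U\not\subset H$ minimal with $h(U\cap H)\ne0$. If $U$ were cyclic, then $U\cap H$ would have order $q'$, giving $\Pi_{U\cap H}=0$. So $U$ has a normal subgroup $U_0\subset H$ with $U/U_0\simeq(\mathbf Z/\ell)^2$.

Let $U_1,\dots,U_\ell$ and $U\cap H$ be the intermediate subgroups of index $\ell$. The classical relation
$$E_{U_0}+\ell E_U=E_{U\cap H}+\sum_{i=1}^\ell E_{U_i}$$
gives $h(U_0)=h(U\cap H)$, because each $h(U_i)$ is 1. But $U_0=U_1\cap H$, so this contradicts minimality.

Now take $U\not\subset H$ with $h(U)\ne1$, and take $g'\in U\setminus H$. Refine $G\supset U\supset\langle g'\rangle$ to a chain with successive indices $\ell$. This proves (b).

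*(c) The dimension count.*

Let $U\supset U'$ be any step of this chain with $\Pi_U\ne\Pi_{U'}$. As $\ell(E_{U'}-E_U)=(\ell-N)E_{U'}$, we have $(\ell-N)C_{k-2}(U')\ne0$. By (9), $\epsilon^{(\ell-1)(k-1-a)}C_a(U')\ne0$ for all $a\le k-2$. Since $\epsilon$ is nilpotent on $C_a(U')$, it follows that
$$\lg\big(\epsilon C_a(U')\big)\ge(\ell-1)(k-1-a)\qquad(a\le k-2). \tag{11}$$
Furthermore $U'\not\subset H$. By (4), $\chi$ maps $C_a(U')/\epsilon C_a(U')$ onto $\ell^aA/qA$, which has length $k-a$. Thus $\lg C_a(U')\ge1+\ell(k-1-a)$, and summation gives
$$\Psi_{k-2}(U')\ge q+\varphi(q').$$

Apply this at the first change of $\Pi_U$. By Proposition 5.1, $\Psi_{k-2}$ never decreases down the chain, and by (11) it increases by at least $\Delta$ at the second change. Finally, apply Lemma 5.3 to $g'$, for which $n_k=2$. With $\theta=1-1/\ell\ge4/5$, we obtain
$$\dim V\ge q+\varphi(q')+3\Delta=q(1+\theta+2\theta^2)\ge\tfrac{77}{25}\,q>3q.$$
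This is a contradiction. ∎

Theorem 2.3, and with it Theorem A, is now proved.

## §7. The bounds are attained

Let $K_1,K_2$ be linearly disjoint cyclic extensions of degree $n$ of a field $K$. Put $L=K_1K_2$ and $G=\operatorname{Gal}(L/K)$. Let $\xi_1,\xi_2:G\to\mathbf Z/n$ be characters defining $K_1,K_2$, and let $K_3$ be the extension defined by $\xi_3=\xi_1+\xi_2$.

Let $T_0$ be the torus with equation
$$N_{K_1/K}(x_1)\,N_{K_2/K}(x_2)\,N_{K_3/K}(x_3)=1.$$
Let $T$ be its quotient by $\mathbf G_m$, embedded by $t\mapsto(t,1,t^{-1})$. Then $\dim T=3n-2$. The group of $K$-characters of $T$ has rank one and is generated by $\chi=N_{K_2/K}(x_2)$. The $K$-cocharacter $t\mapsto(1,t,t^{-1})$ pairs with $\chi$ to give $n$.

**Lemma 7.1.** *For $U\subset G$ and $a\in T_*^U$, the integer $\langle\chi,a\rangle$ is divisible by $|\xi_1(U)|$.*

*Proof.* Put $r_i=|\xi_i(U)|$. Since $H^1(U,\mathbf Z)=0$, we can lift $a$ to a $U$-invariant cocharacter $(a_1,a_2,a_3)$ of $T_0$. Let $s_i$ be the augmentation of $a_i\in\mathbf Z[G/\ker\xi_i]$. Then $r_i\mid s_i$, $s_1+s_2+s_3=0$, and $\langle\chi,a\rangle=s_2$. As $\xi_1=\xi_3-\xi_2$, every prime power dividing $r_1$ divides $r_2$ or $r_3$. In either case it divides $s_2$. ∎

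*Proof of Theorem B.* (i) Take $K_1$ unramified and $K_2$ totally ramified. Then $K_3$ is totally ramified too. Let $v$ be the normalized valuation of $K$. The map $v\circ\chi:T(K)\to\mathbf Z$ has kernel $T(O_K)$.

Choose $x_2$ and $x_3^{-1}$ to be uniformizers. The product of the norms of $x_2$ and $x_3$ is a unit, hence a norm from $K_1$. This gives a point of $T_0(K)$ on which $v\circ\chi$ takes the value 1.

The residue degree of $L^U/K$ is $n/|\xi_1(U)|$. By (1) and Lemma 7.1, $v\chi(RT(K))\subset n\mathbf Z$. The cocharacter $(1,t,t^{-1})$ gives equality. Hence $D(T)\simeq\mathbf Z/n$.

For the global cases, let $\rho:\mathbf A_K^\times\to\mathbf Z/n$ be the reciprocity map of $K_1/K$. It sends norms from $L^U$ into $\xi_1(U)$. By Lemma 7.1, $\rho\circ\chi$ kills the image of $P(\mathbf A_K)$. It also kills $T(K)$. Suppose that a finite set $S$ of finite places has the following properties:

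- the places of $S$ are unramified in $K_1$;
- one of them is inert in $K_1$ and totally ramified in $K_2$;
- all decomposition groups in $G$ outside $S$ are cyclic.

Then $\rho\circ\chi$ kills $T(O_v)$ for $v\in S$, and it kills $T(K_v)$ for $v\notin S$ by §1. So it induces a map $D_S(T)\to\mathbf Z/n$. This map is onto by the proof of (i).

(ii) Let $K_1$ be the constant field extension of degree $n$. Kummer theory and Artin–Schreier–Witt theory provide a cyclic extension $K_2$ of degree $n$ totally ramified at $t=0$. The set $S$ of places ramified in $K_2$ has the three properties.

Moreover $\deg\circ\chi:T(\mathbf A_K)\to\mathbf Z$ is onto, by the proof of (i) at $t=0$. Here $\rho$ is the degree modulo $n$, up to an automorphism of $\mathbf Z/n$. So the image of $P(\mathbf A_K)$ lies in $n\mathbf Z$, and the cocharacter $(1,t,t^{-1})$ again gives equality. Thus $\mathcal K_T\simeq\mathbf Z/n$.

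(iii) Choose a prime $r\equiv1\bmod n$, and let $K_1\subset\mathbf Q(\mu_r)$ have degree $n$. Infinitely many primes $p\equiv1\bmod n$ are inert in $K_1$. For each of them, choose a Dirichlet character $\psi_p$ of conductor $p$ and order $n$. There are two distinct such primes $p,p'\ge5$ with $\psi_p(r)=\psi_{p'}(r)$. Let $K_2$ correspond to $\psi_p\psi_{p'}^{-1}$. Then $r$ splits completely in $K_2$, and $S=\{p,p'\}$ has the three properties.

Suppose $n$ is odd. The maximal abelian subfield of $\mathbf Q(\mu_n,r^{1/n})$ is $\mathbf Q(\mu_n)$, because complex conjugation inverts the relative Galois group, which has odd order. So $\mathbf Q(\mu_n,r^{1/n})$ is linearly disjoint from $K_1$. By Chebotarev's theorem, some prime $p\ge5$ splits completely in the former field and is inert in $K_1$. Then $\psi_p(r)=1$. Take $K_2$ corresponding to $\psi_p$, and $S=\{p\}$. The group $D_S(T)$ maps onto $\mathbf Z/n$ and is a quotient of $D(T_{\mathbf Q_p})\simeq\mathbf Z/n$, so it is isomorphic to $\mathbf Z/n$. ∎

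*Proof of Corollary C.* By Theorem A and Proposition 2.1, a prime power $q$ dividing one of the exponents satisfies $q\le(d+2)/3$, except possibly when $q$ is a power of $p\le3$. In that case $q\le(d+1)/2$, so $q/p\le(d+2)/3$. This gives the upper bounds.

Conversely, let $2\le n\le(d+2)/3$. Fields as in Theorem B (i) and (ii) exist for every $p$. Multiplying the tori of Theorem B by $\mathbf G_m^{\,d-3n+2}$ does not change their defects. So $n$ divides the exponent of a group in each family. ∎
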